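\documentclass{amsart}

\usepackage[all]{xy}
\usepackage{amssymb}

\title{The rank filtration via a free resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{MainTheorem}{Theorem~\ref{theorem: main}}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\naturals}{\mathbb{N}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\fs}[1]{\mathbf{#1}_{+}}
\newcommand{\real}[1]{\left|#1\right|}
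\DeclareMathOperator{\Sp}{Sp}

\newcommand{\MainTheoremText}{%
Let $\Fcal$ be an augmented special $\Gamma$-space, and let $\Ccal$ be the
monad of an $E_\infty$-operad that acts on~$\Fcal$. For $0\le m\le\infty$, the
$\Gamma$-space $\Bcal_m\Fcal=\real{\Ccal\Rcal_m\Ccal^\bullet\Fcal}$ is special,
and $\iota_m$ induces an equivalence of spectra
\[
\partial_1(\Rcal_m\Fcal)\xrightarrow{\ \simeq\ }\kk(\Bcal_m\Fcal).
\]
These equivalences identify the stable rank filtration of $\Fcal$ with the
infinite delooping of the sequence of special $\Gamma$-spaces
\[
*=\Bcal_0\Fcal\to\Bcal_1\Fcal\to\cdots\to\Bcal_m\Fcal\to\cdots\to
\Bcal_\infty\Fcal\simeq\Fcal.
\]}

\begin{document}

\begin{abstract}
Let $\Fcal$ be a special $\Gamma$-space that is augmented over $\Sp^\infty$ and
acted on by an $E_\infty$-operad. Arone and Lesh filtered the bar construction
of~$\Fcal$, and proved that the stages are special $\Gamma$-spaces whose
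deloopings form the stable rank filtration of~$\Fcal$. We give a short proof of
their theorem. Both assertions can be checked directly when $\Fcal$ is free, and
in general $\Fcal$ has a free resolution that remains a resolution after any
homotopy functor is applied.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$\Gamma$-space} is a functor $\Fcal$ from finite pointed sets to pointed
spaces with $\Fcal(*)=*$. It is \emph{special} if it converts wedges to products
up to weak equivalence. This amounts to asking that for every $n$, the $n$
collapse maps $\fs{n}\to\fs{1}$ induce a weak equivalence
\[
\lambda\colon\Fcal(\fs{n})\longrightarrow\Fcal(\fs{1})^n.
\]
The values of any $\Gamma$-space on spheres form a spectrum
$\partial_1\Fcal=\{\Fcal(S^d)\}_{d\ge0}$, its \emph{stabilization}. When $\Fcal$
is special, this spectrum is Segal's \emph{infinite delooping} $\kk\Fcal$
(\cite[Section~1]{Segal}, \cite[Section~4]{BF}).

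An \emph{augmentation} of $\Fcal$ is a natural transformation
$\epsilon\colon\Fcal\to\Sp^\infty$ to the infinite symmetric product, under which
only the basepoint goes to the basepoint. It determines $\Gamma$-subspaces
$\Rcal_m\Fcal=\epsilon^{-1}(\Sp^m)$, and the sequence of spectra
\[
\partial_1(\Rcal_0\Fcal)\to\partial_1(\Rcal_1\Fcal)\to\cdots\to
\partial_1(\Rcal_m\Fcal)\to\cdots\to\partial_1\Fcal
\]
is the \emph{stable rank filtration} of~$\Fcal$. Arone and Lesh introduced it
in~\cite{AL10} as a modification of a filtration due to Rognes~\cite{Rognes}.

The $\Gamma$-spaces $\Rcal_m\Fcal$ are rarely special, even if $\Fcal$ is.
In~\cite{AL20}, Arone and Lesh found special $\Gamma$-spaces with the same
stabilizations. Suppose that an $E_\infty$-operad, with monad~$\Ccal$, acts
on~$\Fcal$. Each iterate $\Ccal^p\Fcal$ is then filtered by rank, and the
$\Gamma$-spaces $\Ccal\Rcal_m\Ccal^p\Fcal$ form a simplicial subobject of the
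bar construction $\Ccal\Ccal^\bullet\Fcal$. We write $\Bcal_m\Fcal$ for its
realization. The unit of $\Ccal$ gives a map
$\iota_m\colon\Rcal_m\Fcal\to\Bcal_m\Fcal$. Our purpose is to give a simpler
proof of their main result \cite[Theorems~5.2 and~5.3]{AL20}.

\begin{MainTheorem}[Arone--Lesh]
\MainTheoremText
\end{MainTheorem}

The theorem is the starting point for the recent study of the subquotients of
the filtration by Arone, Belmont, and Lesh~\cite{ABL}. The only proof known to
us is the original one. Its main obstacle is that the individual
$\Gamma$-spaces $\Ccal\Rcal_m\Ccal^p\Fcal$ are usually not special. To get
around this, Sections~6--11 of~\cite{AL20} construct by hand two auxiliary
simplicial spaces, five simplicial maps, and a simplicial homotopy. A separate
argument, which relies on~\cite{AL10}, identifies the spectra.

We obtain both assertions from one reduction. Call $\Fcal$ \emph{free} if it has
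the form $X\mapsto\Ccal(U\wedge X)$. In this case an extra degeneracy collapses
$\Bcal_m\Fcal(X)$ to $\Ccal(\Rcal_mU\wedge X)$, and the theorem can be checked
directly. A general $\Fcal$ has a standard resolution by free objects, which has
an extra degeneracy at $X=\fs{1}$. Because $\Fcal$ and the free objects are all
special, the resolution at $X=\fs{n}$ is equivalent to the $n$-th power of the
resolution at~$\fs{1}$, and that power also has an extra degeneracy. The
resolution therefore survives the application of \emph{any} homotopy functor.
Applying $\Rcal_m$ and $\Ccal\Rcal_m\Ccal^p$ transfers the theorem from the free
objects to~$\Fcal$.

The ingredients have precedents. Reduction to free algebras by a bar resolution
is a standard method, used for example by May~\cite{May} and by Galatius,
Kupers, and Randal-Williams~\cite{GKRW}. At a fixed finite set, $\Bcal_m$ is a
version of the derived rank completion of Klang, Kupers, and Miller
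\cite[Section~3]{KKM}. They describe it as a derived left adjoint and record its
value on free algebras (compare Lemma~\ref{lemma: collapse}). Since derived
coproducts of $E_\infty$-spaces are products, their description suggests another
route to specialness. Our argument needs that fact about coproducts only in the
elementary free case, and it uses no homotopy theory of algebras. Finally, the
preliminary Lemmas~\ref{lemma: ranked}(2) and~\ref{lemma: action} correspond to
Propositions~5.1 and~3.2 of~\cite{AL20}, and Lemma~\ref{lemma: stable} is a
special case of a stable equivalence in Section~5 there. We prove all three, and
assume no result from \cite{AL10} or~\cite{AL20}.

Sections~\ref{section: background} and~\ref{section: bar} fix conventions and
construct~$\Bcal_m\Fcal$. In Section~\ref{section: strategy} we state two
propositions and deduce the theorem from them. The first, on free objects, is
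proved in Section~\ref{section: free}. The second, on the resolution, is proved
in Section~\ref{section: resolution}.

\bigskip
\noindent{\bf Notation}
\smallskip

We write $\fs{n}=\{0,1,\ldots,n\}$, with basepoint~$0$, and $X$ always denotes a
finite pointed set. Spaces are compactly generated and weak Hausdorff, and
\emph{equivalence} means weak homotopy equivalence. We fix an
$E_\infty$-operad~$\Ocal$ in the sense of~\cite{May}. Thus $\Ocal(0)=*$, each
$\Ocal(n)$ is contractible, and $\Ocal(n)\to\Ocal(n)/\Sigma_n$ is a principal
$\Sigma_n$-bundle. Its monad on pointed spaces is~$\Ccal$, with unit~$\eta$ and
multiplication~$\mu$.

\section{Background on realization and rank}
\label{section: background}

In this section we list the standard facts that we use, and we set up a category
of spaces whose points have a rank.

The realization $\real{Z_\bullet}$ of a simplicial pointed space is meant in the
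homotopy invariant sense (see Remark~\ref{remark: thin} for the comparison with
the ordinary one). Concretely, we take the fat realization and collapse the
contractible subspace coming from the basepoint. All the pointed spaces below
are well-pointed, so the collapse does not change the homotopy type. The two
iterated realizations of a bisimplicial space agree, and the following hold.
\begin{enumerate}
\item[(R1)] A levelwise equivalence induces an equivalence of realizations
\cite[Theorem~2.2]{ERW}.
\item[(R2)] The map
$\real{Y_\bullet\times Z_\bullet}\to\real{Y_\bullet}\times\real{Z_\bullet}$ is
an equivalence \cite[Proposition~A.1]{Segal}.
\item[(R3)] If an augmented simplicial space $Z_\bullet\to Z_{-1}$ has an extra
degeneracy, at either end, then $\real{Z_\bullet}\to Z_{-1}$ is an equivalence
\cite[Lemma~1.12]{ERW}.
\end{enumerate}

The value of a $\Gamma$-space $\Gcal$ on a sphere is the realization of
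$[q]\mapsto\Gcal(S^d_q)$, where $S^d_\bullet$ is a finite simplicial model of
the sphere. Homotopy colimits commute with one another, so $\partial_1$
preserves realizations, homotopy cofibers, and mapping telescopes. We call a map
of $\Gamma$-spaces a \emph{stable equivalence} if $\partial_1$ takes it to an
equivalence of spectra. In particular, a realization of stable equivalences is a
stable equivalence.

We also use the following fact about a finite group~$H$, which comes from the
exact sequence of a covering.
\begin{enumerate}
\item[(O)] An $H$-equivariant equivalence between the total spaces of two
principal $H$-bundles induces an equivalence of orbit spaces.
\end{enumerate}

\begin{definition}
A \emph{ranked space} is a pointed space $Z$ with a locally constant function
$Z\to\naturals$, the \emph{rank}, that vanishes exactly at the basepoint. A
\emph{morphism} of ranked spaces is a pointed map that does not raise rank. A
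\emph{ranked equivalence} is an equivalence that preserves rank. For
$0\le m\le\infty$, we let $\Rcal_mZ\subseteq Z$ consist of the points of rank at
most~$m$. We rank a power $Z^n$ by adding the ranks of the coordinates.
\end{definition}

Both $Z\mapsto\Rcal_mZ$ and $Z\mapsto Z^n$ are endofunctors of ranked spaces.
The basepoint of a ranked space is isolated, so if $Z^\circ$ denotes its
complement, then
\begin{equation}\label{eq: CZ}
\Ccal Z=\coprod_{n\ge0}\Ocal(n)\times_{\Sigma_n}(Z^\circ)^n.
\end{equation}
We say that a point $[c;z_1,\ldots,z_n]$ has \emph{length} $n$ and \emph{labels}
$z_1,\ldots,z_n$, and we define its rank to be the sum of the ranks of its
labels. This gives the filtration of $\Ccal Z$ used in~\cite{AL20}. For a
morphism $f$, the map $\Ccal f$ applies $f$ to the labels and deletes those that
go to the basepoint, so it raises neither rank nor length. The map $\eta$ sends
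$z$ to $[1;z]$, and $\mu$ concatenates lists of labels, so both preserve rank.
Hence $\Ccal$ is a monad on ranked spaces.

\begin{lemma}\label{lemma: ranked}
\hfill
\begin{enumerate}
\item The functors $\Rcal_m$ and $\Ccal$ preserve ranked equivalences.
\item For every ranked space $Z$, we have
$\Rcal_m\Ccal Z\subseteq\Ccal\Rcal_mZ$, and $\mu$ carries
$\Ccal\Rcal_m\Ccal Z$ into $\Ccal\Rcal_mZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
A ranked space is the disjoint union of its subspaces of constant rank, and a
ranked equivalence restricts to an equivalence on each of them. This proves (1)
for~$\Rcal_m$, and together with \eqref{eq: CZ} and~(O) it proves (1)
for~$\Ccal$. If a point of $\Ccal Z$ has rank at most~$m$, then so does each of
its labels, which is the first claim of~(2). It follows that
$\mu(\Ccal\Rcal_m\Ccal Z)\subseteq\mu(\Ccal\Ccal\Rcal_mZ)\subseteq
\Ccal\Rcal_mZ$.
\end{proof}

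\section{Operad actions and the filtered bar construction}
\label{section: bar}

In this section we express the hypotheses of the theorem in terms of ranked
spaces, and then define the filtered bar construction.

\begin{definition}
A \emph{module} is a functor $\Fcal$ from finite pointed sets to
$\Ccal$-algebras in ranked spaces, with $\Fcal(*)=*$. Maps of modules are
natural transformations of such functors. A module is \emph{special} if
$\lambda\colon\Fcal(\fs{n})\to\Fcal(\fs{1})^n$ is a ranked equivalence for
every~$n$.
\end{definition}

If $\Fcal$ is an augmented $\Gamma$-space, we define the rank of
$a\in\Fcal(\fs{n})$ to be the sum of the coordinates of
$\epsilon(a)\in\Sp^\infty(\fs{n})=\naturals^n$. This makes $\Fcal(\fs{n})$ a
ranked space, and the two meanings of $\Rcal_m\Fcal$ agree.

\begin{lemma}\label{lemma: action}
An augmented special $\Gamma$-space $\Fcal$ with an action of $\Ocal$ is a
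special module.
\end{lemma}

\begin{proof}
By naturality of~$\epsilon$, the maps $\Fcal(X)\to\Fcal(X')$ do not raise rank,
and $\lambda$ preserves rank. It remains to check that the action
$\Ccal\Fcal(X)\to\Fcal(X)$ preserves rank. Take $c\in\Ocal(k)$ and
$a_1,\ldots,a_k\in\Fcal(X)$. Let $Y$ be the wedge of $k$ copies of~$X$, with
inclusions~$i_j$, collapse maps~$p_j$, and fold map~$\nabla$. We use the same
symbols for the induced maps. Put $b=c(i_1a_1,\ldots,i_ka_k)\in\Fcal(Y)$. The
action is natural, so
\[
\nabla b=c(a_1,\ldots,a_k)
\qquad\text{and}\qquad
p_jb=c(*,\ldots,a_j,\ldots,*).
\]
The point $p_jb$ is obtained from $a_j$ by an operation in the path-connected
space $\Ocal(1)$, so $\epsilon(p_jb)=\epsilon(a_j)$. On $\Sp^\infty(Y)$ we have
$\nabla=\sum_jp_j$, and therefore
$\epsilon\bigl(c(a_1,\ldots,a_k)\bigr)=\sum_j\epsilon(a_j)$.
\end{proof}

Now let $\Fcal$ be any module. The bar construction $\Ccal\Ccal^\bullet\Fcal$
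has faces induced by $\mu$ and the action, and degeneracies induced by~$\eta$
\cite[Section~9]{May}. Its subobjects $\Ccal\Rcal_m\Ccal^p\Fcal$ are preserved
by $d_0=\mu$, by Lemma~\ref{lemma: ranked}(2). They are preserved by all the
other faces and by the degeneracies, because each of these is $\Ccal$ applied to
a morphism of ranked spaces. We may therefore define the $\Gamma$-space
\[
\Bcal_m\Fcal=\real{\Ccal\Rcal_m\Ccal^\bullet\Fcal}.
\]
It comes with two maps, natural in $\Fcal$ and compatible with increasing~$m$:
\begin{equation}\label{eq: iota rho}
\Rcal_m\Fcal\xrightarrow{\ \iota_m\ }\Bcal_m\Fcal\xrightarrow{\ \rho_m\ }\Fcal.
\end{equation}
Here $\iota_m$ is the unit $\Rcal_m\Fcal\to\Ccal\Rcal_m\Fcal$ followed by the
inclusion of the $0$-simplices, and $\rho_m$ is induced by the action. The
composite is the inclusion of $\Rcal_m\Fcal$ in~$\Fcal$.

\begin{remark}\label{remark: thin}
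The proof in~\cite{AL20} also uses~(R1), so it too requires a homotopy invariant
realization. The usual way to secure this for the ordinary realization is to
assume that $\{1\}\subseteq\Ocal(1)$ is a closed cofibration. The degeneracies
of $\Ccal\Ccal^\bullet\Fcal(X)$ are then closed cofibrations
\cite[Appendix]{May}, and so are their restrictions to the open and closed
subspaces $\Ccal\Rcal_m\Ccal^p\Fcal(X)$. Hence the natural map from
$\Bcal_m\Fcal$ to the ordinary realization is an equivalence
\cite[Proposition~A.1]{Segal}, and the theorem holds for both.
\end{remark}

\section{Strategy and proof of the main theorem}
\label{section: strategy}

In this section we deduce the main theorem from two propositions, whose proofs
follow in Sections~\ref{section: free} and~\ref{section: resolution}.

\begin{theorem}\label{theorem: main}
\MainTheoremText
\end{theorem}

For a ranked space~$U$, we rank $U\wedge X$ by regarding it as a wedge of copies
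of~$U$. The \emph{free module} on $U$ is defined by
\[
(\Lcal U)(X)=\Ccal(U\wedge X).
\]
The first proposition is the free case of the theorem.

\begin{proposition}\label{proposition: free}
For every ranked space~$U$ and every $m$, the $\Gamma$-space $\Bcal_m\Lcal U$ is
special, and $\iota_m\colon\Rcal_m\Lcal U\to\Bcal_m\Lcal U$ is a stable
equivalence.
\end{proposition}

The second provides the resolution. By a \emph{homotopy functor} we mean any
endofunctor of ranked spaces that preserves ranked equivalences.

\begin{proposition}\label{proposition: resolution}
For every special module $\Fcal$, there is an augmented simplicial module
$\Pcal_\bullet\to\Fcal$, with $\Pcal_q$ free for all $q\ge0$, such that
\[
\real{T\Pcal_\bullet(X)}\longrightarrow T\Fcal(X)
\]
is an equivalence for every homotopy functor $T$ and every~$X$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
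By Lemma~\ref{lemma: action}, $\Fcal$ is a special module. Take
$\Pcal_\bullet\to\Fcal$ as in Proposition~\ref{proposition: resolution}.
Naturality of $\iota_m$ gives a commutative square of $\Gamma$-spaces
\[
\xymatrix@C=3.5em{
{\real{\Rcal_m\Pcal_\bullet}}\ar[r]^-{\real{\iota_m}}\ar[d]
  & {\real{\Bcal_m\Pcal_\bullet}}\ar[d]\\
{\Rcal_m\Fcal}\ar[r]^-{\iota_m} & {\Bcal_m\Fcal.}
}
\]
By Lemma~\ref{lemma: ranked}(1), $\Rcal_m$ and $\Ccal\Rcal_m\Ccal^p$ are
homotopy functors. So the left vertical map is an equivalence, as is
\[
\real{\Ccal\Rcal_m\Ccal^p\Pcal_\bullet}\longrightarrow\Ccal\Rcal_m\Ccal^p\Fcal
\]
for each fixed~$p$. Realizing these last maps in the variable $p$ gives the
right vertical map, which is therefore an equivalence by~(R1).

Now apply Proposition~\ref{proposition: free} to each~$\Pcal_q$. The upper right
corner is a realization of special $\Gamma$-spaces, so it is special by (R1)
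and~(R2). The top map is a realization of stable equivalences, so it is a stable
equivalence. Hence $\Bcal_m\Fcal$ is special, and $\iota_m$ induces an
equivalence from $\partial_1(\Rcal_m\Fcal)$ to
$\partial_1(\Bcal_m\Fcal)=\kk(\Bcal_m\Fcal)$.

The maps $\iota_m$ commute strictly with the inclusions as $m$ increases, so
they give an equivalence of sequences. At one end, $\Bcal_0\Fcal=*$ because
$\Rcal_0Z=*$ for all~$Z$. At the other,
$\rho_\infty\colon\Bcal_\infty\Fcal\to\Fcal$ is an equivalence by~(R3), with
extra degeneracy~$\eta$, and $\rho_\infty\iota_\infty$ is the identity.
\end{proof}

\section{The free modules $\Lcal U$}
\label{section: free}

In this section we prove Proposition~\ref{proposition: free}. We show that free
modules are special, that $\Bcal_m\Lcal U$ is equivalent to the free module
$\Lcal\Rcal_mU$, and that the latter is stably equivalent to $\Rcal_m\Lcal U$.
Since $\Rcal_m(U\wedge X)=\Rcal_mU\wedge X$, Lemma~\ref{lemma: ranked}(2) gives
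inclusions
\[
\Rcal_m\Lcal U\subseteq\Lcal\Rcal_mU\subseteq\Lcal U.
\]
The first lemma is classical.

\begin{lemma}\label{lemma: free special}
Every free module is special.
\end{lemma}

\begin{proof}
Sort the labels of a point of $\Ccal(U\wedge\fs{n})$ by the copy of $U$ in which
they lie. This expresses
$\lambda\colon\Ccal(U\wedge\fs{n})\to(\Ccal U)^n$ as the disjoint union, over
$(k_1,\ldots,k_n)\in\naturals^n$, of maps
\[
\Ocal(k)\times_H(U^\circ)^k\longrightarrow
\bigl(\Ocal(k_1)\times\cdots\times\Ocal(k_n)\bigr)\times_H(U^\circ)^k,
\]
where $k=\sum_ik_i$ and $H=\prod_i\Sigma_{k_i}$. Each is induced by the identity
of $(U^\circ)^k$ and an $H$-map $\Ocal(k)\to\prod_i\Ocal(k_i)$ between
contractible spaces. So it preserves rank, and it is an equivalence by~(O).
\end{proof}

\begin{lemma}\label{lemma: collapse}
The map $\rho_m\colon\Bcal_m\Lcal U\to\Lcal U$ takes values in $\Lcal\Rcal_mU$,
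and the resulting map $\Bcal_m\Lcal U\to\Lcal\Rcal_mU$ is an equivalence.
\end{lemma}

\begin{proof}
Put $Z=U\wedge X$. The augmented bar construction
$\Ccal\Ccal^\bullet(\Ccal Z)\to\Ccal Z$ of the free algebra $\Ccal Z$ has a
standard extra degeneracy that inserts the unit next to~$Z$:
\[
\Ccal\Ccal^{p+1}(\eta_Z)\colon
\Ccal\Ccal^{p+1}Z\longrightarrow\Ccal\Ccal^{p+2}Z,\qquad p\ge-1.
\]
By Lemma~\ref{lemma: ranked}(2), the augmentation restricts to
$\Ccal\Rcal_m\Ccal^\bullet(\Ccal Z)\to\Ccal\Rcal_mZ$. The extra degeneracy
restricts too, since it is $\Ccal$ applied to a morphism of ranked spaces. Now
use~(R3).
\end{proof}

\begin{lemma}\label{lemma: stable}
The inclusion $\Rcal_m\Lcal U\subseteq\Lcal\Rcal_mU$ is a stable equivalence.
\end{lemma}

\begin{proof}
For $n\ge1$, let $\Gcal_n(X)\subseteq\Ccal(\Rcal_mU\wedge X)$ consist of the
points that have rank at most $m$ or length at most~$n$. Maps of pointed sets
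raise neither quantity, so $\Gcal_n$ is a $\Gamma$-subspace. Every label has
rank at most~$m$, so $\Gcal_1=\Rcal_m\Lcal U$. The subspaces $\Gcal_n(X)$ are
open and closed. Hence their union $\Lcal\Rcal_mU$ is equivalent to their
mapping telescope, and the quotients $\Gcal_n/\Gcal_{n-1}$ are homotopy
cofibers. It suffices to show that $\partial_1(\Gcal_n/\Gcal_{n-1})\simeq*$ for
$n\ge2$.

Let $W$ be the space of $n$-tuples in $(\Rcal_mU)^\circ$ of total rank greater
than~$m$. By~\eqref{eq: CZ},
\[
\Gcal_n(X)/\Gcal_{n-1}(X)\cong
\bigl(\Ocal(n)\times W\bigr)_+\wedge_{\Sigma_n}X^{\wedge n}.
\]
This is natural in~$X$, because a point of length $n$ that loses a label lands
in~$\Gcal_{n-1}$. The value of the quotient on $S^d$ is thus the Thom space of an
$nd$-dimensional vector bundle over $\Ocal(n)\times_{\Sigma_n}W$, and so it is
$(nd-1)$-connected. As $n\ge2$, its homotopy group $\pi_{i+d}$ vanishes for
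fixed $i$ and large~$d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition: free}]
By \eqref{eq: iota rho} and Lemma~\ref{lemma: collapse}, the inclusion of
Lemma~\ref{lemma: stable} factors as
\[
\Rcal_m\Lcal U\xrightarrow{\ \iota_m\ }\Bcal_m\Lcal U
\xrightarrow{\ \simeq\ }\Lcal\Rcal_mU.
\]
So $\iota_m$ is a stable equivalence, and $\Bcal_m\Lcal U$ is special by
Lemma~\ref{lemma: free special}.
\end{proof}

\section{The resolution $\Pcal_\bullet$}
\label{section: resolution}

In this section we construct the resolution and prove
Proposition~\ref{proposition: resolution}.

Let $\Fcal$ be a module, and put $A=\Fcal(\fs{1})$. We regard an element of $X$
as a pointed map $x\colon\fs{1}\to X$. A morphism $f\colon U\to A$ extends
uniquely to a natural morphism $U\wedge X\to\Fcal(X)$, namely
$u\wedge x\mapsto\Fcal(x)(f(u))$. This in turn extends uniquely to a map of
modules $\Lcal U\to\Fcal$. Thus $\Lcal$ is left adjoint to evaluation
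at~$\fs{1}$, and the monad of the adjunction is~$\Ccal$.

Let $\Pcal_\bullet\to\Fcal$ be the standard simplicial resolution associated to
this adjunction. It has
\[
\Pcal_q=\Lcal(\Ccal^qA).
\]
The augmentation and the faces $d_0$ are counits of the adjunction. The other
faces and the degeneracies are $\Lcal$ applied to maps induced by $\mu$, the
action on~$A$, and~$\eta$. At $\fs{1}$ we recover the bar construction
$\Ccal\Ccal^\bullet A\to A$, for which $\eta$ is an extra degeneracy in the
category of ranked spaces.

\begin{proof}[Proof of Proposition~\ref{proposition: resolution}]
We may take $X=\fs{n}$. The maps $\lambda$ commute with maps of modules, so we
have a commutative square
\[
\xymatrix{
{\real{T\bigl(\Pcal_\bullet(\fs{n})\bigr)}}\ar[r]\ar[d]_-{\real{T\lambda}}
  & {T\bigl(\Fcal(\fs{n})\bigr)}\ar[d]^-{T\lambda}\\
{\real{T\bigl(\Pcal_\bullet(\fs{1})^n\bigr)}}\ar[r] & {T(A^n).}
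}
\]
The module $\Fcal$ is special by hypothesis, and each $\Pcal_q$ is special by
Lemma~\ref{lemma: free special}. Since $T$ preserves ranked equivalences, both
vertical maps are equivalences, using (R1) on the left. The bottom row comes
from applying the functor $Z\mapsto T(Z^n)$ to $\Pcal_\bullet(\fs{1})\to A$.
Every functor preserves extra degeneracies, so the bottom map is an equivalence
by~(R3). Hence so is the top map.
\end{proof}

This completes the proof of Theorem~\ref{theorem: main}.

\end{document}
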